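\documentclass[11pt]{article}

\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\x}[1]{\mathsf{x}_{#1}}
\newcommand{\w}[1]{\mathsf{w}_{#1}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\wmin}{\mathsf{w}_{\min}}
\newcommand{\barw}{\overline{w}}
\newcommand{\barV}{\bar V}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Short Proof for the Average Distance \\ in Scale-Free Networks with Underlying Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chung-Lu random graphs with power-law exponent $2<\beta<3$ have average distance $(2\pm o(1))\log\log n/|\log(\beta-2)|$. Bringmann, Keusch, and Lengler showed that this formula survives if every vertex receives a random position and the edge probabilities depend on the positions in an almost arbitrary way, provided that their marginals are preserved up to constant factors.

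We give a short, self-contained proof of their theorem in its full generality. The hard part of the original argument, the bulk lemma, becomes a linear recursion: we cut the graph of light vertices into blocks, insert the heavy vertices one by one, and track the expected number of vertices in blocks that have not been hit. We also recover the giant component and the polylogarithmic diameter, with the original error probability. The only results we quote are the inequalities of Chernoff and McDiarmid.
\end{abstract}

\section{Introduction}

Random graphs whose degrees follow a power law with exponent $2<\beta<3$ tend to have extremely short paths. In the model of Chung and Lu~\cite{CL}, where vertices carry weights and edges appear independently with probability proportional to the product of the weights, the average distance is
\begin{equation}\label{eq:Lambda}
(2\pm o(1))\Lambda, \qquad\text{where } \Lambda:=\frac{\log\log n}{|\log(\beta-2)|}.
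\end{equation}
The same expression governs typical distances in the Norros-Reittu model~\cite{NR} and in the configuration model~\cite{HHZ}. A typical vertex reaches a vertex of fairly large weight in a few steps, and from there each step raises the weight roughly to the power $1/(\beta-2)$.

These models have few triangles. A popular remedy is to place the vertices in a geometric space and to favor short edges, as in scale-free percolation~\cite{DHH}, hyperbolic random graphs~\cite{ABF}, and geometric inhomogeneous random graphs (GIRGs)~\cite{GIRG}. For specific geometries much is known. For instance, there is a simple proof that GIRGs have a giant component~\cite{BFKRZ}, and threshold GIRGs have logarithmic diameter~\cite{BLLR}. Both arguments subdivide the underlying torus into boxes.

Bringmann, Keusch, and Lengler~\cite{BKL} proved that \eqref{eq:Lambda} needs no such structure. In their model the positions come from any probability space. Apart from a condition that ties the heaviest vertices together, they only ask that the edge probabilities, averaged over the position of one endpoint, be of Chung-Lu order. The difficulty lies in the first few steps of a path. A vertex may have many light vertices nearby, and yet their chances of having a heavy neighbor may be strongly correlated, so that they are worth little more than one vertex. The \emph{bulk lemma} of~\cite{BKL} shows that this is rare. Its proof distinguishes neighborhoods by their conditional probability of being hit by a heavy vertex, extracts disjoint neighborhoods of varying sizes through a multi-level charging scheme, and compares fifth moments. We know of no other proof for the general model.\footnote{Our descriptions of the proof in~\cite{BKL}, and all statement numbers, refer to the arXiv version.}

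\paragraph{Our Contribution:}
We prove the theorem of~\cite{BKL} by a much shorter route. The main point is that one never has to decide whether a particular neighborhood is likely to be hit. Cut the large components of the light vertices into blocks of at least $k$ vertices and diameter at most $3k$, and insert the heavy vertices one after another. Let $f$ be the expected fraction of vertices that lie in blocks not yet hit. The next heavy vertex, of weight $w$, sends $\Omega(wf)$ edges to these blocks in expectation, and its degree is rarely more than $O(w)$. So it hits one of them with probability $\Omega(f)$, up to a tiny error, and then $k$ vertices are removed. Hence $f$ decays exponentially. This is the entire proof of our bulk lemma (Lemma~\ref{lem:bulk}, with Lemma~\ref{lem:insert}).

The remaining parts become shorter as well. The linear size of the giant component, obtained in~\cite{BKL} by an induction over weight layers with a tailor-made concentration inequality, follows from one application of McDiarmid's inequality. The upper bounds in expectation and in probability both come from a single first moment. Finally, the diameter of the core and the lower bound on distances, for which~\cite{BKL} refers to the literature, have brief direct proofs, which we include.

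Several ingredients are borrowed. The overall plan (core, greedy path, bulk lemma), the exposure of vertices by increasing weight, and the insight that the degree tail of a heavy vertex limits correlations are all from~\cite{BKL}. Greedy paths go back at least to~\cite{CL,NR}. Joining large pieces by fresh randomness is the sprinkling method of Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS}. Krivelevich, Reichman, and Samotij~\cite{KRS} cut a graph into connected pieces before adding random edges, and Lengler and Todorovic~\cite{LT} use a staged exposure to merge components of non-metric GIRGs. Making a graph statistic Lipschitz by optimizing over subgraphs of bounded degree is familiar from differential privacy~\cite{KNRS}. Our lower bound is a coarse form of the truncated first moment method, see Dereich, M\"onch, and M\"orters~\cite{DMM}.

\paragraph{Organization of the Paper:}
Section~\ref{sec:model} recalls the model and states the theorems. Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:basic} collects what we need to know about a single vertex. The theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:conclusion} concludes.

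\section{Model and Results}\label{sec:model}

\subsection{Definition of the Model}

We work in the model of~\cite{BKL}, with a constant $2<\beta<3$.

\paragraph{Power law weights:}
The vertex set is $V=\{1,\dots,n\}$, with deterministic weights $\w1\ge\dots\ge\w n=\wmin$ of total $\W$. Write $V_{\ge w}:=\{v\mid \w v\ge w\}$ and $V_{<w}:=V\setminus V_{\ge w}$. There is a threshold $\barw$ with $n^{\omega(1/\log\log n)}\le\barw\le n^{(1-\Omega(1))/(\beta-1)}$ such that:
\begin{enumerate}[(PL1)]
\item $\wmin=\Omega(1)$.
\item For each constant $\eta>0$ there are constants $c_1,c_2>0$ with
\begin{align*}
|V_{\ge w}|&\ge c_1 n w^{1-\beta-\eta} &&\text{for } \wmin\le w\le\barw,\\
|V_{\ge w}|&\le c_2 n w^{1-\beta+\eta} &&\text{for } w\ge\wmin.
\end{align*}
\end{enumerate}
We call $\barV:=V_{\ge\barw}$ the \emph{core}.

\paragraph{Random graph model:}
The vertices receive independent positions $\x v$ from a probability space $(\mathcal X,\mu)$. Given the positions, each pair $u\ne v$ becomes an edge of $G$ independently with probability $p_{uv}(\x u,\x v)=p_{vu}(\x v,\x u)$. These measurable functions may depend on $n$ and are subject to two conditions.
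\begin{enumerate}[(EP1)]
\item Uniformly in $u\neq v$ and in the position $\x u$,
\[
\Ex_{\x v}[p_{uv}(\x u,\x v)\mid \x u]=\Theta\big(\min\{1,\w u\w v/\W\}\big).
\]
\item For each constant $\eta>0$, all distinct $u,v\in\barV$, and all positions,
\[
p_{uv}(\x u,\x v)\ge\big(n/\barw^{\,\beta-1+\eta}\big)^{-1+\omega(1/\log\log n)}.
\]
\end{enumerate}
We use (EP2) only for one small value of $\eta$.

\subsection{Results of this paper}

As in~\cite{BKL}, \emph{with high probability} (whp) means with probability $1-n^{-\omega(1)}$. The two statements below cover Theorems~2.2, 2.3, and~5.9 of~\cite{BKL}.

\paragraph{Giant component and diameter:}
The first theorem describes the components and is needed for the second.

\begin{theorem}\label{thm:giant}
Whp, $G$ has a component with $\Omega(n)$ vertices, every other component has $(\log n)^{O(1)}$ vertices, and every component has diameter $(\log n)^{O(1)}$.
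\end{theorem}

\paragraph{Average distance:}
The \emph{average distance} of $G$ is the mean distance between two independent uniform vertices of its largest component. The main theorem determines it in terms of $\Lambda$ from~\eqref{eq:Lambda}.

\begin{theorem}\label{thm:avg}
The average distance of $G$ is $(2\pm o(1))\Lambda$, both in expectation and with probability $1-o(1)$. Moreover, with probability $1-o(1)$, all but an $o(1)$-fraction of the pairs in the largest component have distance $(2\pm o(1))\Lambda$.
\end{theorem}

\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Notation}

We write $u\sim v$ for adjacency, $\Gamma(u)$ for the set of neighbors of $u$, and $u\sim U$ if $\Gamma(u)\cap U\neq\emptyset$. Logarithms are natural unless a base is given, and $n$ is assumed to be large. Implicit constants may depend on the constants of the model and on fixed parameters such as $\eps$, but never on vertices, positions, or a weight threshold $w$.

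We generate $G$ from independent variables $\xi_u:=(\x u,(Y_{uv})_{v>u})$, $u\in V$. The $Y_{uv}$ are independent and uniform in $[0,1]$, and $u<v$ are adjacent if $Y_{uv}<p_{uv}(\x u,\x v)$. Changing $\xi_u$ affects only edges at $u$. Let $\F_u$ be the $\sigma$-algebra generated by $\xi_u,\dots,\xi_n$. It determines the graph induced by $\{u,\dots,n\}$, so passing from $\F_n$ to $\F_1$ reveals the vertices from the lightest to the heaviest.

\subsection{Concentration inequalities}

\begin{theorem}[Chernoff bound, see~{\cite[Theorem 1.1]{DP}}]\label{thm:chernoff}
A sum $X$ of independent $\{0,1\}$-valued random variables satisfies $\Pr[X<\Ex[X]/2]\le e^{-\Ex[X]/8}$.
\end{theorem}

\begin{theorem}[McDiarmid's inequality~\cite{McD}]\label{thm:mcdiarmid}
Let $X$ be a measurable function of $n$ independent random variables that changes by at most $L$ when one of them is changed. Then $\Pr[X\le\Ex[X]-t]\le\exp(-2t^2/(nL^2))$ for all $t>0$.
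\end{theorem}

\section{Basic Properties}\label{sec:basic}

We begin with two routine consequences of the definitions.

\begin{lemma}\label{lem:weights}
For each constant $0\le b<\beta-2$ we have $\sum_v\w v^{1+b}=O(n)$. In particular, $\W=\Theta(n)$, and $\sum_{v\in V_{\ge t}}\w v=O(nt^{-b})$ for all $t>0$.
\end{lemma}
\begin{proof}
The upper bound of (PL2) at $w=\wmin$ gives $\wmin=O(1)$, so $\wmin=\Theta(1)$. Using the same bound with $\eta<\beta-2-b$,
\[
\sum_v\w v^{1+b}=n\wmin^{1+b}+\int_{\wmin}^\infty(1+b)s^b\,|V_{\ge s}|\,ds=O(n).
\]
The other claims follow from $\W\ge n\wmin$ and from $\w v\le t^{-b}\w v^{1+b}$ for $v\in V_{\ge t}$.
\end{proof}

\begin{lemma}\label{lem:marginal}
There are constants $0<c\le1\le C$ such that the following holds for every vertex $u$.
\begin{enumerate}[(i)]
\item Given $\x u$, the events $u\sim v$ for $v\ne u$ are independent, with probabilities between $c\min\{1,\w u\w v/n\}$ and $C\w u\w v/n$. For the events with $v<u$, this is also true given $\F_u$.
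\item If a random set $U\subseteq V\setminus\{u\}$ is determined by the graph $G-u$, then
\[
\frac{c\,\w u}{n}\,\Ex\big[|U|\big]\le\Ex\big[|\Gamma(u)\cap U|\big]\le\frac{C\w u}{n}\,\Ex\Big[\sum_{v\in U}\w v\Big].
\]
\item $\Ex[e^{\deg(u)}]\le e^{C\w u}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Once $\x u$ is fixed, the event $u\sim v$ depends only on $\x v$ and on the uniform variable of the pair. For $v<u$ both belong to $\xi_v$, which is independent of $\F_u$. The bounds are (EP1) with $\W=\Theta(n)$.

(ii) Condition on $G-u$ and on all positions except $\x u$. This fixes $U$ and leaves $\x u$ distributed according to $\mu$. By (EP1) with the roles of $u$ and $v$ exchanged, $u\sim v$ has conditional probability $\Theta(\min\{1,\w u\w v/n\})$. This is $\Omega(\w u/n)$, because $\w v=\Omega(1)$ and $\w u\le\W=O(n)$. Now sum over $v\in U$.

(iii) By (i), $\Ex[e^{\deg(u)}\mid\x u]=\prod_{v\neq u}\big(1+(e-1)\Pr[u\sim v\mid\x u]\big)=e^{O(\w u)}$.
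\end{proof}

The edges in part (ii) can be highly dependent. The next lemma is all that we need to cope with this. It is a statement about unconditional expectations, and it makes no claim about any particular outcome of $U$.

\begin{lemma}[Insertion]\label{lem:insert}
Let $\kappa:=c/(C+1)$. If $\w u\ge1/c$ and $U\subseteq V\setminus\{u\}$ is determined by $G-u$, then
\[
\Pr[u\sim U]\ge\kappa\Big(\frac{\Ex[|U|]}{n}-e^{-\w u}\Big).
\]
\end{lemma}
\begin{proof}
Let $D:=(C+1)\w u$. Since $\deg(u)\le D+e^{\deg(u)-D}$, we always have
\[
|\Gamma(u)\cap U|\le D\cdot\mathbf 1_{\{u\sim U\}}+e^{\deg(u)-D}.
\]
Taking expectations, Lemma~\ref{lem:marginal}\,(ii) and (iii) give $c\,\w u\Ex[|U|]/n\le D\Pr[u\sim U]+e^{-\w u}$. Divide by $D$ and use $c\,\w u\ge1$.
\end{proof}

\section{Giant Component, Diameter, and Average Distance}\label{sec:main}

Fix a constant $0<\eps<1$ and put
\[
\tau:=(\beta-2)^{-1/(1+\eps)},\qquad \lambda:=\lceil\log_\tau\log_2n\rceil=(1+\eps)\Lambda+O(1).
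\]
Note that $1<\tau<1/(\beta-2)$. Throughout, $w_0\ge\max\{2,\wmin,1/c\}$ is a sufficiently large integer constant.

We show that the core has negligible diameter, that heavy vertices reach it in $\lambda$ steps, and that vertices in large components are close to heavy vertices. We then prove the lower bound and put the pieces together.

\begin{lemma}[Core]\label{lem:core}
We have $|\barV|=n^{\Omega(1)}$, and whp $G[\barV]$ is connected with diameter $o(\log\log n)$.
\end{lemma}
\begin{proof}
Choose $\eta>0$ so small that $M:=n/\barw^{\,\beta-1+\eta}=n^{\Omega(1)}$. Then $N:=|\barV|\ge c_1M$ by (PL2). Fix all positions. By (EP2), the edges in the core are independent with probabilities at least $d/N$, for some $d$ with $n^{\omega(1/\log\log n)}\le d\le N$.

Run breadth-first search in $G[\barV]$ from any vertex, with layers $S_0,S_1,\dots$. Suppose that $S_i\ne\emptyset$ and that $S_0,\dots,S_i$ cover at most $N/2$ vertices. Each other vertex joins $S_{i+1}$ independently with probability at least $1-e^{-d|S_i|/N}\ge\frac12\min\{1,d|S_i|/N\}$. By Theorem~\ref{thm:chernoff}, we get $|S_{i+1}|\ge\frac18\min\{N,d|S_i|\}$ except with probability $e^{-d/32}=n^{-\omega(1)}$. By a union bound, whp every search covers more than $N/2$ vertices within $\log N/\log(d/8)+O(1)=o(\log\log n)$ steps. Any two of these balls intersect.
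\end{proof}

A \emph{stopping vertex} is a random variable $T$ with values in $V\cup\{\bot\}$ such that $\{T=u\}\in\F_u$ for all $u\in V$. In other words, $T$ can be recognized before any vertex of smaller index is revealed. The value $\bot$ means that no vertex is selected.

\begin{lemma}[Greedy path]\label{lem:greedy}
There is a constant $0<\gamma<1$ such that for all $w\ge w_0$ and every stopping vertex $T$ with values in $V_{\ge w}\cup\{\bot\}$,
\[
\Pr\big[T\ne\bot\text{ and }\dist(T,\barV)>\lambda\big]=O\big(e^{-w^\gamma}\big).
\]
\end{lemma}
\begin{proof}
For a vertex $u$ with $w_0\le\w u<\barw$, let $\phi:=\min\{\w u^\tau,\barw\}>\w u$. Let $s(u)$ be the neighbor of $u$ in $V_{\ge\phi}$ with the \emph{largest} index, and call $u$ \emph{stuck} if it has no neighbor there. Then $s(u)<u$ and $\{s(u)=v\}\in\F_v$.

Choose $\eta>0$ with $\tau(\beta-2+\eta)<1$. By Lemma~\ref{lem:marginal}\,(i) and (PL2), given $\F_u$ the expected number of neighbors of $u$ in $V_{\ge\phi}$ is at least
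\[
c\,|V_{\ge\phi}|\min\{1,\w u\phi/n\}\ge c\min\big\{|\barV|,\;c_1\w u^{1-\tau(\beta-2+\eta)}\big\}.
\]
As $|\barV|=n^{\Omega(1)}$ and $\w u\le n$, this exceeds $\w u^\gamma$ if $\gamma>0$ is small and $w_0$ is large. These edges are conditionally independent, so
\begin{equation}\label{eq:stuck}
\Pr[u\text{ is stuck}\mid\F_u]\le\exp(-\w u^\gamma).
\end{equation}

Let $T_0:=T$ and $T_{i+1}:=s(T_i)$, where $T_{i+1}:=\bot$ if $T_i$ equals $\bot$, is stuck, or lies in $\barV$. By induction every $T_i$ is a stopping vertex, since $\{T_{i+1}=v\}$ is a union of events $\{T_i=u\}\cap\{s(u)=v\}$ with $u>v$. If $T_i\in V\setminus\barV$, then $w^{\tau^i}\le\w{T_i}<n$, and so $i<\lambda$. Thus, if $T\ne\bot$, the path reaches the core within $\lambda$ steps unless some $T_i$ is stuck. By~\eqref{eq:stuck}, the latter has probability at most $\sum_{i\ge0}\exp(-w^{\gamma\tau^i})=O(e^{-w^\gamma})$.
\end{proof}

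In expectation, greedy paths already attach a linear number of vertices to the core. To obtain this whp, we limit the influence of vertices of large degree.

\begin{lemma}[Large components]\label{lem:large}
Let $K=(\log n)^{O(1)}$ be a positive integer. Whp, $\Omega(n)$ vertices lie in components with at least $K$ vertices.
\end{lemma}
\begin{proof}
For a graph $H$ on $V$, let $Z(H)$ count the vertices in components of size at least $K$. Deleting an edge lowers $Z$ by at most $2K$. If $w$ is a large constant, then by Lemma~\ref{lem:greedy} with $T=v$, each $v\in V_{\ge w}$ has a path to the core with probability at least $1/2$. Hence $\Ex[Z(G)]=\Omega(n)$ by Lemma~\ref{lem:core} and (PL2).

Let $Z^*\le Z(G)$ be the maximum of $Z(H)$ over all spanning subgraphs $H$ of $G$ with maximum degree at most $n^{1/4}$. Deleting all edges that meet $V_{\ge n^{1/5}}$ leaves such a subgraph whp, by Lemma~\ref{lem:marginal}\,(iii) and Markov's inequality. The expected number of deleted edges is $n^{1-\Omega(1)}$ by Lemmas~\ref{lem:weights} and~\ref{lem:marginal}\,(i). Therefore $\Ex[Z^*]\ge\Ex[Z(G)]-o(n)=\Omega(n)$.

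If we change $\xi_u$, an optimal $H$ remains admissible after we delete its at most $n^{1/4}$ edges at $u$. So $Z^*$ changes by at most $2Kn^{1/4}$, and Theorem~\ref{thm:mcdiarmid} gives $\Pr[Z^*\le\Ex[Z^*]/2]\le\exp(-\Omega(n^{1/2}/K^2))=n^{-\omega(1)}$.
\end{proof}

We come to the central step.

\begin{lemma}[Bulk lemma]\label{lem:bulk}
Let $w_0\le w\le\barw$ be an integer and $k:=w^3$. The expected number of vertices $v$ that lie in a component of size at least $k$ and satisfy $\dist(v,V_{\ge w})>3k$ is $O(ne^{-\Omega(w)})$.
\end{lemma}
\begin{proof}
We may assume $k\le n$. A \emph{piece} is a set of $k$ vertices of $V_{<w}$ that induces a connected subgraph. By a fixed rule that looks only at $G[V_{<w}]$, choose a maximal family of disjoint pieces. Every piece meets a chosen one, so every vertex that lies in some piece is within distance $k-1$ of a chosen piece in $G[V_{<w}]$. Assign each such vertex to a nearest chosen piece, breaking ties by a fixed rule. This yields disjoint \emph{blocks} of at least $k$ vertices each, and two vertices of the same block have distance at most $3(k-1)$.

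A vertex $v$ as in the statement lies in a connected set of $k$ vertices. This set is a piece, because $\dist(v,V_{\ge w})>3k$. For the same reason, the block of $v$ has no neighbor in $V_{\ge w}$. It thus suffices to count the vertices in such blocks.

Write $V_{\ge w}=\{1,\dots,m\}$, where $m=\Omega(n/w^2)$ by (PL2) and $\beta<3$. For $1\le u\le m+1$, let $U_u$ be the union of the blocks with no neighbor in $\{u,\dots,m\}$, and let $f_u:=\Ex[|U_u|]/n$. For $u\le m$, the set $U_{u+1}$ is determined by $G-u$, and if $u\sim U_{u+1}$ then $|U_u|\le|U_{u+1}|-k$. Lemma~\ref{lem:insert} gives
\[
f_u\le f_{u+1}-\frac kn\Pr[u\sim U_{u+1}]\le f_{u+1}-\frac{\kappa k}{n}\big(f_{u+1}-e^{-w}\big),
\]
that is, $f_u-e^{-w}\le(1-\kappa k/n)(f_{u+1}-e^{-w})$. Since $f_{m+1}\le1$, we conclude that
\[
f_1\le e^{-w}+e^{-\kappa km/n}=O\big(e^{-\Omega(w)}\big).\qedhere
\]
\end{proof}

Call a vertex $v$ \emph{$w$-remote} if its component has at least $w^3$ vertices and $\dist(v,\barV)>\lambda+3w^3$. Let $R_w$ be the number of $w$-remote vertices.

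\begin{corollary}\label{cor:remote}
For all integers $w_0\le w\le\barw$ we have $\Ex[R_w]=O(ne^{-w^\gamma})$.
\end{corollary}
\begin{proof}
Fix $v$. Let $T$ be the largest $u\in V_{\ge w}$ that is joined to $v$ by a path of length at most $3w^3$ whose vertices other than $u$ all lie in $V_{<w}$. (So $T=v$ if $v\in V_{\ge w}$.) Put $T:=\bot$ if there is no such $u$, which happens exactly when $\dist(v,V_{\ge w})>3w^3$. Then $T$ is a stopping vertex. If $v$ is $w$-remote, then either $T=\bot$ and $v$ is counted in Lemma~\ref{lem:bulk}, or $T\ne\bot$ and $\dist(T,\barV)>\lambda$. Sum the bound of Lemma~\ref{lem:greedy} over $v$ and use $\gamma<1$.
\end{proof}

For the lower bound we use a single weight threshold. Few vertices are close to a vertex above it, and there are few short paths below it.

\begin{lemma}[Lower bound]\label{lem:lower}
The expected number of pairs of vertices at distance at most $2(1-\eps)\Lambda$ is $o(n^2)$.
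\end{lemma}
\begin{proof}
Let $r:=\lceil(1-\eps)\Lambda\rceil$, $t:=\exp(\log n/(\log\log n)^2)$, and $S:=V_{\ge t}$. By repeated use of Lemma~\ref{lem:marginal}\,(ii), a given sequence of $j+1$ distinct vertices outside $S$ forms a path with probability at most $(Ct^2/n)^j$. So the expected number of paths of length at most $2r$ that avoid $S$ is at most $n\sum_{j=0}^{2r}(Ct^2)^j=n^{1+o(1)}$. Any other path of length at most $2r$ has an endpoint within distance $r$ of $S$. It remains to show that there are $o(n)$ such vertices in expectation. By (PL1) it suffices to prove $\delta_r=o(1)$, where
\[
q_i(v):=\Pr[\dist(v,S)\le i],\qquad \delta_i:=\frac1n\sum_v\w v\,q_i(v).
\]

Let $b:=(\beta-2)^{1+\eps}<\beta-2$. If $v\notin S$ and $\dist(v,S)\le i+1$, then $v$ has a neighbor in the set of vertices within distance $i$ of $S$ in $G-v$. Lemma~\ref{lem:marginal}\,(ii) yields
\[
q_{i+1}(v)\le\min\{1,C\w v\delta_i\}\le(C\w v\delta_i)^b .
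\]
Using Lemma~\ref{lem:weights} and $\delta_0\le\delta_i=O(1)$, we obtain
\[
\delta_{i+1}\le\delta_0+(C\delta_i)^b\cdot\frac1n\sum_v\w v^{1+b}\le B\delta_i^{\,b}
\]
for a constant $B\ge1$. Lemma~\ref{lem:weights} also gives $\delta_0=O(t^{-b})$. Hence $\delta_r\le B^{1/(1-b)}\delta_0^{\,b^r}=O(t^{-b^{r+1}})$. This is $o(1)$, since $b^{r+1}\log t\ge b^2(\log n)^{\eps^2}/(\log\log n)^2\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:giant}]
Let $w^*:=\lceil(\log n)^{2/\gamma}\rceil\le\barw$ and $K:=(w^*)^3$. Corollary~\ref{cor:remote} gives $\Ex[R_{w^*}]=n^{-\omega(1)}$. Together with Lemmas~\ref{lem:core} and~\ref{lem:large}, the following event $\mathcal E$ holds whp: $R_{w^*}=0$, the core is connected with diameter $o(\log\log n)$, and $\Omega(n)$ vertices lie in components of size at least $K$.

On $\mathcal E$, every vertex in a component of size at least $K$ is within distance $\lambda+3K$ of the core. So there is exactly one such component. It contains the core, has $\Omega(n)$ vertices, and has diameter at most $2\lambda+6K+o(\log\log n)$. All other components have fewer than $K$ vertices.
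\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Keep $w^*$ and $\mathcal E$ from the previous proof, and let $A$ be the average distance. Define the \emph{excess} of $v$ by $h(v):=\max\{0,\dist(v,\barV)-\lambda\}$ if $v$ has a path to the core, and $h(v):=0$ otherwise. Let $X:=\frac1n\sum_vh(v)$. A vertex with $h(v)>3w^3$ is $w$-remote, and always $h(v)\le n$. By Corollary~\ref{cor:remote},
\[
\Ex[X]\le3w_0^3+\sum_{w=w_0}^{w^*-1}3(w+1)^3\,\frac{\Ex[R_w]}{n}+\Ex[R_{w^*}]=O(1).
\]
On $\mathcal E$, any two vertices $u,v$ of the largest component satisfy
\begin{equation}\label{eq:pair}
\dist(u,v)\le2\lambda+h(u)+h(v)+o(\log\log n).
\end{equation}
This component has $\Omega(n)$ vertices, so $A\le2\lambda+O(X)+o(\log\log n)$ on $\mathcal E$. Outside $\mathcal E$ we have $A\le n$, which contributes $o(1)$ to the expectation. Thus $\Ex[A]\le(2+2\eps+o(1))\Lambda$.

By Markov's inequality, with probability $1-o(1)$ both $\mathcal E$ and $X\le(\log\log n)^{1/2}$ hold. In this case $A\le(2+2\eps+o(1))\Lambda$. Moreover, only $o(n)$ vertices have excess above $(\log\log n)^{3/4}$, so by~\eqref{eq:pair} the same upper bound holds for the distance of all but an $o(1)$-fraction of the pairs in the largest component.

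Conversely, on $\mathcal E$ the largest component contains $\Omega(n^2)$ pairs. By Lemma~\ref{lem:lower} and Markov's inequality, with probability $1-o(1)$ all but an $o(1)$-fraction of them have distance more than $2(1-\eps)\Lambda$. Hence $A\ge(2-2\eps-o(1))\Lambda$ with probability $1-o(1)$, and also in expectation because $A\ge0$.

All of this holds for every constant $0<\eps<1$, which proves the theorem.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The universality of the average distance has a short explanation. Geometry can correlate the edges of a new heavy vertex, but it cannot change the order of their expected number, and it cannot make the degree of that vertex much larger than its weight. These two facts let the heavy vertices absorb the blocks of light vertices at an exponential rate, whatever the ground space is.

Our argument, like the original one, bounds the diameter only by a power of $\log n$. Bringmann, Keusch, and Lengler asked whether $O(\log n)$ holds throughout their model. This is known for threshold GIRGs~\cite{BLLR}, and to our knowledge the general case is open.

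\end{document}
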